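# Optimal covariance estimation for weakly dependent functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The root-$N$ consistency of the sample covariance operator of a functional time series is usually derived from $L^4$–$m$-approximability. We bound its error, assuming only second moments, by an explicit function of the distributions of the coupling errors, and we prove a matching lower bound for all estimators. This determines the minimax risk, up to absolute constants and for every sample size, over every class defined by $L^p$ bounds on the coupling errors with $2\le p\le\infty$. It also gives a necessary and sufficient condition for the root-$N$ rate over such a class. In terms of the usual coefficients, $\sum_m\theta_4(m)<\infty$ can be replaced by $\sum_m m^{-1/2}\{\theta_2(m)+\theta_4^2(m)\}<\infty$, and neither term can be weakened. The results extend to eigenvalues and eigenfunctions.

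## 1. Introduction

Functional principal component analysis starts from the sample covariance operator $\hat C$. When the curves are recorded in time, its accuracy depends on how quickly the series forgets its past. For a series driven by i.i.d. innovations, this can be measured by $\theta_p(m)$, the $L^p$ norm of the change in an observation when all innovations at least $m$ steps old are redrawn. Theorem 3.1 of Hörmann and Kokoszka [11] states that
$$\sum_m\theta_4(m)<\infty\quad\Longrightarrow\quad \sup_N NE\|\hat C-C\|_{\mathcal S}^2<\infty ,\tag{1.1}$$
and their Theorem 3.2 transfers the rate to eigenvalues and eigenfunctions. The hypothesis, called $L^4$–$m$-approximability, is still the standard one. Kokoszka and Reimherr [13] use it to prove asymptotic normality. Kühnert [14] uses it to improve the constant in (1.1) and to treat lagged operators. General inequalities for stationary sequences, recalled in Section 2, relax it to $\sum_m m^{-1/2}\theta_4(m)<\infty$.

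This paper determines how much dependence can be allowed, and what the best rate is when there is more. For example, suppose that $\theta_2(m)=O(m^{-\alpha})$ and $\theta_4(m)=O(m^{-\beta})$, with $\alpha\ge\beta$. Then (1.1) requires $\beta>1$, and the general inequalities require $\beta>1/2$. The exact requirement is $\alpha>1/2$ and $\beta>1/4$.

Section 2 introduces the quantities that govern the rate and relates them to earlier conditions. Section 3 contains the main results, an upper bound for $\hat C$ and a lower bound for all estimators. Section 4 treats the principal components. Section 5 evaluates the bounds under moment conditions and gives an example. The longer proofs are in the Appendix.

## 2. Coupling errors of functional time series

Let $H$ be a real separable Hilbert space, assumed infinite-dimensional in the lower bounds. We write $\nu_p(X)=(E\|X\|^p)^{1/p}$, and $\|\cdot\|_{\mathcal L}$, $\|\cdot\|_{\mathcal S}$ for the operator and Hilbert–Schmidt norms.

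A *process* is a sequence $X_n=f(\varepsilon_n,\varepsilon_{n-1},\ldots)$ in $H$, with i.i.d. innovations $\varepsilon_j$, measurable $f$ and $\nu_2(X_0)<\infty$. Put $\mathcal F_n=\sigma(\varepsilon_j,\ j\le n)$, and let $\{\varepsilon_j'\}$ be an independent copy of the innovations. For $m\ge0$ set
$$X_n^{(m)}=f(\varepsilon_n,\ldots,\varepsilon_{n-m+1},\varepsilon'_{n-m},\varepsilon'_{n-m-1},\ldots),$$
$$w_{n,m}=\|X_n-X_n^{(m)}\|^2,\qquad \theta_p(m)=\nu_p(X_0-X_0^{(m)}).$$
Thus $X_n^{(m)}$ has the law of $X_n$ and is independent of $\mathcal F_{n-m}$.

**Definition 2.1.** An *envelope* is a sequence $\zeta=(\zeta_m)_{m\ge0}$ of nonnegative square integrable random variables such that $a_m=\|\zeta_m\|_2$ is nonincreasing and the tails $F_m(x)=P(\zeta_m^2>x)$ satisfy
$$F_m(4x)\le 2F_k(x),\qquad k\le m,\ x>0.\tag{2.1}$$
A process is *dominated* by $\zeta$ if $\theta_p(m)\le\|\zeta_m\|_p$ for all $m\ge0$ and $2\le p\le\infty$.

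Every pointwise nonincreasing sequence of such variables is an envelope. The coupling errors $\zeta_m=w_{0,m}^{1/2}$ of a process also form an envelope. Indeed, $\theta_2^2(m)=2E\|X_0-E(X_0\mid\varepsilon_0,\ldots,\varepsilon_{1-m})\|^2$ is nonincreasing, and (2.1) is a special case of the next lemma. Quantities attached to a process always refer to this envelope.

**Lemma 2.1.** *Let $\xi_m\ge0$, $m\ge k$, be $\mathcal F_{n-m}$-measurable, with $\sum_m\xi_m\le y$. Then*
$$\sum_{m\ge k}E[\xi_m1\{w_{n,m}>4x\}]\le2yF_k(x),\qquad \sum_{m\ge k}E[\xi_mw_{n,m}]\le8ya_k^2 .$$

*Proof.* Define $X''$ like $X_n^{(k)}$, but with a third independent copy of the innovations. For $m\ge k$, both $\|X_n-X''\|^2$ and $\|X_n^{(m)}-X''\|^2$ have tail $F_k$. The first does not depend on $m$, and the second is independent of $\xi_m$. If $w_{n,m}>4x$, one of them exceeds $x$. This proves the first bound. The second follows by integration in $x$. ∎

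For an envelope and $t>0$, define
$$K(t)=\int_0^\infty\min_{m\ge0}\{mt+F_m(x)\}\,dx,\qquad J(t)=\Big(\int_t^\infty\frac{K(r)^2}{r^2}\,dr\Big)^{1/2},$$
and put $J(0)=\lim_{t\downarrow0}J(t)$. The function $K$ is nondecreasing, $K(t)/t$ is nonincreasing, and $K\le a_0^2$. In particular,
$$K(t)\le\sqrt t\,J(t)<\infty.\tag{2.2}$$
The rate that we shall prove optimal is
$$R_N=\frac{\Lambda_N+J(1/N)}{\sqrt N},\qquad\text{where}\quad \Lambda_N=a_0\sum_{m<N}\frac{a_m}{\sqrt{m+1}} .\tag{2.3}$$
The term $\Lambda_N$ accounts for small persistent fluctuations, and $J$ for rare bursts of large observations.

The limit $J(0)$ has a simpler description. For $\xi\ge0$ let $\xi^*(u)=\inf\{x\ge0:P(\xi>x)\le u\}$, which vanishes for $u\ge1$. Put
$$q_m=(\zeta_m^2)^*,\qquad G_M(t)=\sum_{m<M}q_m((m+1)t),\qquad G=G_\infty .$$

**Lemma 2.2.** *We have $K(t)\le a_M^2+2\int_0^tG_M$ for finite $M$, and $K(t)\le2\int_0^tG$. Moreover, with norms of functions taken on $(0,\infty)$,*
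$$\tfrac18\|G\|_2\le J(0)\le4\|G\|_2\le4\sum_{m\ge0}\frac{\|\zeta_m\|_4^2}{\sqrt{m+1}} .\tag{2.4}$$

*Proof.* Put $S(x)=\sum_{k<M}\min\{t,F_k(x)/(k+1)\}$, so that $\int_0^\infty S=\int_0^tG_M$. Let $m$ be the first index with $F_m(x)\le(m+1)t$. If $m<M$, then
$$mt+F_m(x)\le2mt+F_m(x)/(m+1)\le2S(x).$$
Otherwise $Mt+F_M(x)=S(x)+F_M(x)$. This gives the bounds on $K$. The last two inequalities in (2.4) follow from the inequalities of Hardy and Minkowski.

Next, considering $k>m$ and $k\le m$ separately and using (2.1), we see that
$$F_m(4x)>(m+1)t\quad\Longrightarrow\quad(m+1)t\le2\min_k\{kt+F_k(x)\}.\tag{2.5}$$
Hence $G(t)=4\int_0^\infty\#\{m:F_m(4x)>(m+1)t\}\,dx\le8K(t)/t$. ∎

Three lines of earlier work are closely related.

The first is the projective criterion of Maxwell and Woodroofe [16], with the maximal inequality of Peligrad and Utev [18] and its vector-valued form in Cuny [4]. Applied to $X_n\otimes X_n$ through the Cauchy–Schwarz inequality, it gives the conclusion of (1.1) when $\sum m^{-1/2}\theta_4(m)<\infty$. For partial sums, the sharpness of such criteria is studied in [18] and by Dedecker [6].

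The second consists of the quantile conditions that go back to Doukhan, Massart and Rio [9]; see Dedecker and Merlevède [7] and Cuny, Dedecker and Merlevède [5]. They combine the marginal quantile function with a numerical dependence coefficient. The function $G$ uses instead the quantiles of the coupling error at each lag, dilated by that lag.

The third is the physical dependence measure $\delta_p(m)$ of Wu [21], in which only one innovation is redrawn. It is used for functional data by van Delft [20], who assumes $\sum\delta_4(m)<\infty$, and by Li, Qiao, Wu and Dette [15]. Proposition 5.1 weakens this summability assumption as well.

## 3. Estimation of the covariance operator

Let $C$ be the covariance operator of $X_0$, and let
$$\hat C=\frac1N\sum_{n=1}^N(X_n-\bar X_N)\otimes(X_n-\bar X_N).$$
The letters $\kappa$ and $c$ denote positive absolute constants whose values may change.

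**Theorem 3.1.** *For every process and every $N\ge1$,*
$$E\|\hat C-C\|_{\mathcal S}\le\kappa R_N,\tag{3.1}$$
$$NE\|\hat C-C\|_{\mathcal S}^2\le\kappa\{\Lambda_N+J(0)\}^2.\tag{3.2}$$

By Lemma 2.2, the conclusion of (1.1) therefore holds whenever
$$\sum_{m\ge0}\frac{\theta_2(m)}{\sqrt{m+1}}<\infty\qquad\text{and}\qquad\int_0^1\Big(\sum_{m\ge0}q_m((m+1)t)\Big)^2dt<\infty .\tag{3.3}$$
In particular,
$$\sqrt N\,\big(E\|\hat C-C\|_{\mathcal S}^2\big)^{1/2}\le\kappa\sum_{m\ge0}\frac{\theta_2(0)\theta_2(m)+\theta_4^2(m)}{\sqrt{m+1}} .\tag{3.4}$$

The square on $\theta_4$ arises as follows. If $D=X_n-X_n^{(m)}$, the error in $X_n\otimes X_n$ consists of $D\otimes D$ and two products of $D$ with $X_n^{(m)}$. Since $X_n^{(m)}$ is independent of the remote past, these products cost only second moments. Fourth moments are needed for $D\otimes D$ alone.

**Theorem 3.2.** *For every envelope $\zeta$ and every $N\ge1$ there are two centered real processes, both dominated by $\zeta$, with the following properties. Their variances differ by at least $R_N(\zeta)/160$, and the laws of their first $N$ observations are within total variation distance $1/2$.*

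We identify a real process with its multiple of a fixed unit vector in $H$. By Le Cam's two-point argument (Tsybakov [19], Chapter 2), every estimator $\check C$ then satisfies
$$P\big(\|\check C-C\|_{\mathcal L}\ge R_N(\zeta)/320\big)\ge1/4\tag{3.5}$$
for one of the two processes.

A *moment class* $\mathcal P$ is the set of all processes satisfying $\theta_p(m)\le B(p,m)$ for $2\le p\le\infty$ and $m\ge0$. Here $B$ is an arbitrary function with values in $[0,\infty]$ and $B(2,0)<\infty$. If $X\in\mathcal P$, then $\mathcal P$ contains every process dominated by the envelope of $X$. The two theorems thus give the following result.

**Corollary 3.1.** *For every moment class and every $N$,*
$$\frac1{1280}\sup_{\mathcal P}R_N\le\inf_{\check C}\sup_{\mathcal P}E\|\check C-C\|_{\mathcal L}\le\sup_{\mathcal P}E\|\hat C-C\|_{\mathcal S}\le\kappa\sup_{\mathcal P}R_N .$$

So the sample covariance operator is minimax up to an absolute constant in every moment class, without knowledge of the class.

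Since $\sqrt NR_N\uparrow\Lambda_\infty+J(0)$, the minimax risk is $O(N^{-1/2})$ if and only if $\sup_{\mathcal P}\{\Lambda_\infty+J(0)\}<\infty$. In that case we say that $\mathcal P$ *admits the root-$N$ rate*.

**Corollary 3.2.** (a) *Under (3.3), $\sqrt N(\hat C-C)$ converges in distribution, in Hilbert–Schmidt norm, to a centered Gaussian operator.*

(b) *A moment class that does not admit the root-$N$ rate contains a process for which $\sqrt N\|\hat C-C\|_{\mathcal L}$ is not bounded in probability.*

Part (b) applies to the class of processes dominated by the envelope of any $X$ that violates (3.3). Hence (3.3) is the weakest sufficient condition that is preserved when the coefficients $\theta_p(m)$, $p\ge2$, are decreased. Necessity cannot hold for each individual process, because coupling errors do not record cancellation.

## 4. Estimation of eigenvalues and eigenfunctions

Let $\lambda_j,v_j$ and $\hat\lambda_j,\hat v_j$ be the ordered eigenvalues and the unit eigenfunctions of $C$ and $\hat C$. Put $\alpha_j=\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})$, with $\lambda_0=\infty$, and $d(v,v')=\min_\pm\|v\pm v'\|$.

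We use two standard bounds (Bosq [3], Lemmas 4.2 and 4.3). First, $|\hat\lambda_j-\lambda_j|\le\|\hat C-C\|_{\mathcal L}$. Second, if $\lambda_1>\cdots>\lambda_{j+1}$, then $d(\hat v_j,v_j)\le2\sqrt2\,\|\hat C-C\|_{\mathcal L}/\alpha_j$. Together with Theorem 3.1, they prove part (a) of the next result.

**Theorem 4.1.** (a) *We have $E\sup_j|\hat\lambda_j-\lambda_j|\le\kappa R_N$. If $\lambda_1>\cdots>\lambda_{j+1}$, then $E\,d(\hat v_j,v_j)\le\kappa\min(1,R_N/\alpha_j)$. If (3.3) also holds, then $NE|\hat\lambda_j-\lambda_j|^2$ and $NE\,d^2(\hat v_j,v_j)$ are bounded in $N$.*

(b) *Let $\zeta$ be an envelope and let $0<g\le a_0^2/(80j)$. Consider the processes dominated by $\zeta$ with $\lambda_1>\cdots>\lambda_{j+1}$ and $\alpha_j\ge g$. Over these processes, the minimax expected error is at least $cR_N(\zeta)/j$ for $\lambda_j$, and at least $c\min\{1,R_N(\zeta)/(jg)\}$ for $v_j$.*

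For fixed $j$, the dependence on the sample size, the envelope and the gap is therefore exact. We do not claim sharpness as $j\to\infty$. For that question, under assumptions on the individual scores, see Jirak and Wahl [12].

## 5. Rates under moment conditions

We first consider classes with at most four moments.

**Corollary 5.1.** *Let $2<p\le4$, and let $0<A_m\le B_m$ be finite nonincreasing sequences. Over the class $\{\theta_2(m)\le A_m,\ \theta_p(m)\le B_m\text{ for all }m\}$, the minimax risk is, up to factors depending only on $p$,*
$$\frac{A_0}{\sqrt N}\sum_{m<N}\frac{A_m}{\sqrt{m+1}}+\min_{0\le M\le N}\Big\{A_M^2+\frac1{N^{1-2/p}}\sum_{m<M}\frac{B_m^2}{(m+1)^{2/p}}\Big\}.\tag{5.1}$$
*For $p=4$, the class admits the root-$N$ rate if and only if $\sum_m(A_m+B_m^2)/\sqrt{m+1}<\infty$.*

Take $p=4$, $A_m=(m+1)^{-\alpha}$ and $B_m=(m+1)^{-\beta}$. This gives the thresholds stated in the Introduction. If $\alpha>1/2$ and $0\le\beta<1/4$, the optimal rate is $N^{-2\alpha/(1+4\alpha-4\beta)}$.

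With more than four moments, it is enough to control $\theta_2$.

**Corollary 5.2.** *Let $4<p<\infty$, let $A_m$ be nonincreasing, and let $A_0<B<\infty$. The class $\{\theta_p(0)\le B,\ \theta_2(m)\le A_m\text{ for all }m\}$ admits the root-$N$ rate if and only if*
$$\sum_m(m+1)^{2/(p-4)}A_m^2<\infty .$$

In particular, $L^2$–$m$-approximability together with $p$ moments suffices exactly when $p\ge6$. For polynomial $A_m$, the sufficiency in Corollary 5.2 can also be obtained from the projective criteria by interpolation. The gain here is the exact series and its necessity.

**Example 5.1** (Shocks of random duration). Consider the functional version of the model of Parke [17],
$$X_n=\sum_{j\ge0}\eta_{n-j}1\{L_{n-j}>j\}.$$
The $\eta_n$ are i.i.d., centered and nondegenerate, with $\nu_4(\eta_0)<\infty$. The durations $L_n$ are i.i.d. and independent of the $\eta_n$, with $P(L_0>j)\asymp j^{-1-b}$ for some $b>0$. Rosenthal's inequality gives $\theta_2^2(m)\asymp\theta_4^4(m)\asymp m^{-b}$, and $\delta_4^4(m)\asymp m^{-1-b}$. The conditions discussed above hold in the following ranges.

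| Condition | Range |
|---|---|
| $\sum\theta_4(m)<\infty$ | $b>4$ |
| $\sum\delta_4(m)<\infty$ | $b>3$ |
| $\sum m^{-1/2}\theta_4(m)<\infty$ | $b>2$ |
| Finiteness of the series in (3.4) | $b>1$ |

The autocovariance at lag $m$ is of order $m^{-b}$. So $b>1$ is the whole short memory range.

The idea behind (3.4) also applies to physical dependence. Let $X_m^\circ$ be $X_m$ with only $\varepsilon_0$ redrawn, so that $\delta_p(m)=\nu_p(X_m-X_m^\circ)$.

**Proposition 5.1.** *For every process with $\nu_4(X_0)<\infty$,*
$$\sqrt N\,\big(E\|\hat C-C\|_{\mathcal S}^2\big)^{1/2}\le\kappa\sum_{m\ge0}\{\theta_2(0)\delta_2(m)+\theta_4(m)\delta_4(m)\}.$$

## Appendix

We use the following facts about quantile functions (Bennett and Sharpley [2], Chapters 2 and 3).

- $E[\xi1_A]\le\int_0^{P(A)}\xi^*$.
- The functional $\xi\mapsto\int_0^u\xi^*$ is subadditive and does not increase under conditional expectation.
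- Hardy's operator $\mathcal Hh(t)=t^{-1}\int_0^th$ has norm $r/(r-1)$ on $L^r(0,\infty)$ for $r>1$. Its adjoint has norm $2$ on $L^2(0,\infty)$.

### A.1. Proof of Theorem 3.1

Several devices in this proof are classical. Lemma A.2 uses a first passage argument as in Garsia [10] and a quantile iteration as in Bennett, DeVore and Sharpley [1]. Lemma A.3 starts from a telescoping expansion of the kind used by Dedecker and Rio [8]. The final step adapts Ottaviani's inequality.

We may assume that $EX_0=0$ and $\nu:=a_0>0$. The sequence $U_n=(X_n,\nu/\sqrt2)\in H\oplus\mathbb R$ has the same coupling errors as $X_n$, and $E\|U_n\|^2=\nu^2$. Define
$$Y_n=\big(U_n\otimes U_n-E[U_0\otimes U_0],\ \|U_n\|^2-\nu^2\big),\qquad T_n=\sum_{i=1}^nY_i,\qquad V_n=\sum_{i=1}^n\|U_i\|^2 .$$
We regard $Y_n$ as an element of the Hilbert sum of the Hilbert–Schmidt operators and $\mathbb R$. Then $|V_n-n\nu^2|\le\|T_n\|$, and
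$$\|Y_n\|\le\sqrt2(\|U_n\|^2+\nu^2),\qquad\|Y_n-Y_n^{(m)}\|\le\sqrt2\big(2\|U_n^{(m)}\|w_{n,m}^{1/2}+w_{n,m}\big).\tag{A.1}$$

Let $\tilde C=N^{-1}\sum_{n\le N}X_n\otimes X_n$ and $e=\|\tilde C-C\|_{\mathcal S}$. Since $\hat C=\tilde C-\bar X_N\otimes\bar X_N\ge0$, we have $\|\bar X_N\|^2\le\lambda_1+e$. Therefore $\|\bar X_N\|^2\le\|\bar X_N\|(\sqrt{\lambda_1}+\sqrt e)$, which implies $\|\bar X_N\|^2\le2\sqrt{\lambda_1}\|\bar X_N\|+e$. As $\lambda_1\le\nu^2/2$,
$$\|\hat C-C\|_{\mathcal S}\le2e+\sqrt2\,\nu\|\bar X_N\|\le4\|T_N\|/N.\tag{A.2}$$
It remains to bound $T_N$. Put $m_l=2^l-1$. By the monotonicity of $a_m$,
$$\nu\sum_{l:\,2^l\le N}2^{l/2}a_{m_l}\le2\Lambda_N.\tag{A.3}$$

**Lemma A.1.** *Let $\tau$ be a stopping time with values in $\{1,\ldots,n,\infty\}$, and let $u>0$ satisfy $P(\tau\le n)\le u$. Then*
$$\sum_{i\le n}E[1\{\tau\le i\}w_{i,i-\tau}]\le8nK(u/n).$$

*Proof.* Fix $x$ and $k$. In the sum $\sum_{i\le n}\sum_{m\ge0}P(\tau=i-m,\ w_{i,m}>4x)$, the terms with $m<k$ contribute at most $ku$. By Lemma 2.1, the others contribute at most $2nF_k(x)$. Minimize over $k$ and integrate in $x$. ∎

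Set $\Theta(t)=\sum_{j\ge0}K(2^jt)/(2^jt)$. Minkowski's inequality gives $\|\Theta\|_{L^2(t,\infty)}\le4J(t)$.

**Lemma A.2.** *For $u,u_0\in(0,1]$,*
$$V_n^*(u)\le V_n^*(u_0)+4n\nu^2\{1+\log_2^+(u_0/u)\}+32\,\Theta(u/n).$$

*Proof.* Let $z=V_n^*(u)$, and let $\tau$ be the first $j\le n$ with $V_j>z$. Then $P(\tau\le n)\le u$, and
$$(V_n-z)_+\le\sum_{i\le n}1\{\tau\le i\}\|U_i\|^2\le2\sum_{i\le n}1\{\tau\le i\}\big(\|U_i^{(i-\tau)}\|^2+w_{i,i-\tau}\big).$$
Independence and Lemma A.1 give $E(V_n-z)_+\le2n\nu^2u+16nK(u/n)$. The left side is at least $\frac u2\{V_n^*(u/2)-z\}$. Hence
$$V_n^*(u/2)-V_n^*(u)\le4n\nu^2+32\,\frac{K(u/n)}{u/n}.$$
Apply this inequality at those of the points $u_0,u_0/2,\ldots$ that exceed $u$, and add. The claim follows because $K(t)/t$ is nonincreasing. ∎

**Lemma A.3.** *For all $y,t>0$ and $n\le N$,*
$$E\min(\|T_n\|,y)^2\le\kappa n\{\Lambda_N^2+J(t)^2+y\sqrt t\,J(t)\}.$$

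*Proof.* Write $\Lambda=\Lambda_N$ and $J=J(t)$. Let
$$\phi(z)=y^2\{1-(1-\|z\|^2/y^2)_+^2\},\qquad g(z)=\nabla\phi(z)=4z(1-\|z\|^2/y^2)_+ .$$
Then $\min(\|z\|,y)^2\le\phi(z)\le y^2$. The gradient vanishes for $\|z\|\ge y$ and satisfies $\|g(z)-g(z')\|\le8\min(\|z-z'\|,y)$. Put
$$s^2=\max_{n\le N}n^{-1}E\phi(T_n)<\infty.$$
We fix $i\le N$ and bound $E\phi(T_i)-E\phi(T_{i-1})$.

*Step 1: decomposition over lags.* Put $j_l=\max(i-m_l,0)$, and define
$$h_0=\int_0^1g(T_{i-1}+rY_i)\,dr,\qquad h_l=g(T_{j_l})\quad(l\ge1),\qquad\gamma_l=h_l-h_{l+1}.$$
Only indices with $2^l\le i$ will occur, and $\phi(T_i)-\phi(T_{i-1})=\sum_l\langle\gamma_l,Y_i\rangle$. The variable $\gamma_l$ is $\mathcal F_{i-m_l}$-measurable, and
$$\|\gamma_l\|\le8\min(\|T_{j_l}-T_{j_{l+1}}\|,y).\tag{A.4}$$
Since $j_l-j_{l+1}\le2^l$, stationarity gives $\nu_2(\gamma_l)\le8s2^{l/2}$.

The variable $Y_i^{(m_l)}$ is centered and independent of $\gamma_l$, so it may be subtracted from $Y_i$ inside the expectation. By independence, we also have $\nu_2(\|\gamma_l\|U_i^{(m_l)})=\nu\,\nu_2(\gamma_l)$. Thus (A.1), the Cauchy–Schwarz inequality and (A.3) yield
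$$E\phi(T_i)-E\phi(T_{i-1})\le\kappa s\Lambda+\sqrt2\sum_lE[\|\gamma_l\|w_{i,m_l}].\tag{A.5}$$

Call $l$ *short* if $2^l\nu^2<y$. For the other indices, $\|\gamma_l\|\le8\cdot2^l\nu^2$. By (A.3), they contribute at most $32\Lambda^2$ to the last sum. From now on, $l$ ranges over the short indices $0,\ldots,L$, if there are any.

*Step 2: a pathwise bound.* We claim that
$$\sum_{l\le L}\|\gamma_l\|\le92y.\tag{A.6}$$
Consider the indices $l\in\{1,\ldots,L+1\}$ with $\|T_{j_l}\|<y$. If there are none, only $\gamma_0$ can be nonzero. Otherwise, let $l'$ be the smallest and $l''$ the largest. Then $\gamma_l=0$ unless $l=0$ or $l'-1\le l\le l''$.

We have $(j_{l'}-j_{l''})\nu^2\le2^{L+1}\nu^2<2y$. Since $|V_j-j\nu^2|<y$ at both endpoints, it follows that $V_{j_{l'}}-V_{j_{l''}}\le4y$. By (A.1) and (A.4), the indices $l'\le l<l''$ contribute at most $48\sqrt2\,y$. Each of the three remaining indices contributes at most $8y$. This proves (A.6).

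*Step 3: splitting by levels.* Let $k(x)$ be the smallest minimizer of $kt+F_k(x)$. Write
$$\sum_lE[\|\gamma_l\|w_{i,m_l}]=4\int_0^\infty\sum_lE[\|\gamma_l\|1\{w_{i,m_l}>4x\}]\,dx .$$
By (A.6), Lemma 2.1 and (2.2), the terms with $m_l\ge k(x)$ contribute at most $\kappa yK(t)\le\kappa y\sqrt tJ$. The other terms contribute at most
$$4\sum_l\int_0^1\|\gamma_l\|^*(u)\,b_l(u)\,du,\qquad b_l(u)=\operatorname{Leb}\{x:m_l<k(x),\ F_{m_l}(4x)>u\}.\tag{A.7}$$
Clearly $\int_0^1b_l\le a_{m_l}^2$.

Put $b(r)=\sum_l2^lb_l(2^lr)$. If $x$ is counted in $b_l(2^lr)$, then $2^l\le k(x)$, and (2.5) applies with $r$ in place of $t$. Hence
$$2^l\le t^{-1}\min_k\{kt+F_k(x)\}\qquad\text{and}\qquad2^l\le2r^{-1}\min_k\{kr+F_k(x)\}.$$
A sum of distinct powers of two is at most twice its largest term. Therefore $b(r)\le4\min\{K(t)/t,K(r)/r\}$. By (2.2),
$$2^{l/2}\|b_l\|_2\le\|b\|_2\le6J.\tag{A.8}$$

*Step 4: estimation of (A.7).* Fix $l$ with $a_{m_l}>0$, since the other terms vanish. Put $n=2^l$ and $u_0=a_{m_l}^2/\nu^2\le1$. By (A.1) and (A.4),
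$$\|\gamma_l\|^*(u)\le\kappa\min\{V_n^*(u)+n\nu^2,y\}.$$
Chebyshev's inequality gives $\min\{(V_n^*(u_0)-n\nu^2)_+,y\}\le s\sqrt{n/u_0}$. So Lemma A.2 implies
$$\|\gamma_l\|^*(u)\le\kappa\Big[s\sqrt{n/u_0}+n\nu^2+n\nu^2\log^+(u_0/u)+\min\{\Theta(u/n),y\}\Big].$$

We integrate each term against $b_l$. The first two give at most $s\sqrt n\,\nu a_{m_l}+n\nu^2a_{m_l}^2$. By the Cauchy–Schwarz inequality and (A.8), the third gives at most
$$n\nu^2\sqrt{2u_0}\,\|b_l\|_2\le\kappa\sqrt n\,\nu a_{m_l}J.$$
By (A.3), the sum of these three contributions over $l$ is at most $\kappa(s\Lambda+\Lambda^2+\Lambda J)$. The fourth term, summed over $l$, gives
$$\int_0^\infty\min\{\Theta(r),y\}\,b(r)\,dr\le6J(y\sqrt t+4J).$$

Insert these bounds in (A.5) and sum over $i$. We obtain
$$s^2\le\kappa(s\Lambda+\Lambda^2+J^2+y\sqrt tJ).$$
Since $s$ is finite, the term $s\Lambda$ can be absorbed. This proves the lemma. ∎

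*Proof of (3.2).* If $J(0)<\infty$, let $t\downarrow0$ and then $y\uparrow\infty$ in Lemma A.3. The result follows from (A.2). ∎

*Proof of (3.1).* Take $t=1/N$ and $y=xNR_N$, with $x\ge1$. Lemma A.3 gives
$$\max_{n\le N}P(\|T_n\|>y)\le\kappa/x.\tag{A.9}$$
Let $\tau$ be the first $j\le N$ with $\|T_j\|>3y$. For $i\ge\tau$, set $Y_i'=Y_i^{(i-\tau)}$. Given $\tau=j$, the sequence $(Y_i')_{i\ge j}$ has the unconditional law of $(Y_i)_{i\ge j}$. Put
$$\mathcal E=\sum_{i\le N}1\{\tau\le i\}\|Y_i-Y_i'\|.$$

We bound $E\mathcal E$ using (A.1). By Lemma A.1, the terms $w_{i,i-\tau}$ contribute at most $\kappa NK(1/N)\le\kappa\sqrt NJ(1/N)$. For the other terms, let $p_{il}=P(m_l\le i-\tau<m_{l+1})$. The Cauchy–Schwarz inequality, independence and Lemma 2.1 give
$$\sum_{m_l\le m<m_{l+1}}E\big[1\{\tau=i-m\}\|U_i^{(m)}\|w_{i,m}^{1/2}\big]\le\nu\sqrt{8p_{il}}\;a_{m_l}.$$
Since $\sum_ip_{il}\le2^l$, we have $\sum_{i\le N}\sqrt{p_{il}}\le\sqrt{N2^l}$. With (A.3), this shows that $E\mathcal E\le\kappa NR_N$.

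On $\{\tau\le N\}$ we have $3y<\|T_N\|+\|\sum_{\tau<i\le N}Y_i'\|+\mathcal E$. By (A.9) and Markov's inequality, $P(\tau\le N)\le\kappa/x$. Choose the absolute constant $x$ so that this probability is at most $1/2$. For $n\le N$,
$$\|T_n\|\le3y+1\{\tau\le n\}\Big\|\sum_{i=\tau}^nY_i'\Big\|+\mathcal E .$$
Thus the finite number $\mu=\max_{n\le N}E\|T_n\|$ satisfies $\mu\le3y+\mu/2+E\mathcal E$. Hence $\mu\le\kappa NR_N$, and (A.2) completes the proof. ∎

### A.2. Proof of Theorem 3.2

We construct one pair of processes for each term in (2.3). In both constructions, the $s_n$ are i.i.d. symmetric signs, independent of the other innovations. The first $N$ observations depend on fewer than $2N$ of those other innovations.

*The term $\Lambda_N$.* Let the $\eta_n$ be i.i.d. normal with variance one and mean $\pm b$, where $b=1/(3\sqrt N)$. Put $d_m=a_m-a_{m+1}$ for $m<N-1$, and $d_{N-1}=a_{N-1}$. Define
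$$W_n=\sum_{m<N}d_m\operatorname{sign}(\eta_n+\cdots+\eta_{n-m}),\qquad Z_n=\tfrac14s_n(a_0+W_n).$$
Then $|Z_0-Z_0^{(m)}|\le a_m$ for every $m\ge0$, so both processes are dominated by $\zeta$. The Kullback–Leibler divergence between the samples is at most $4Nb^2=4/9$. By Pinsker's inequality, their total variation distance is less than $1/2$.

Changing the sign of the mean changes the law of $W_0$ into that of $-W_0$. The variances therefore differ by $a_0E_+W_0/4$, where $E_+$ refers to the mean $+b$. The standard normal distribution function satisfies $2\Phi(x)-1\ge3x/4$ on $[0,1/3]$. Summation by parts now gives
$$\frac{a_0}4E_+W_0\ge\frac{3a_0b}{16}\sum_{m<N}d_m\sqrt{m+1}\ge\frac{\Lambda_N}{32\sqrt N}.\tag{A.10}$$

*The term $J=J(1/N)$.* Assume $J>0$. Put $\underline F_m=\min_{k\le m}F_k$ for $m<N$, and $\underline F_N=0$. For $0\le j\le N$ define
$$\psi_j(x)=\frac12\sum_{l=j}^{N-1}\frac{\underline F_l(x)-\underline F_{l+1}(x)}{l+1}.$$
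The $\psi_j$ are nonnegative and nonincreasing in $j$, and
$$m\psi_m+\sum_{j\ge m}\psi_j=\underline F_m/2.\tag{A.11}$$
In particular, $\sum_j\psi_j\le1/2$. Let $\Gamma(t)=\int_0^\infty\#\{j:\psi_j(x)>t\}\,dx$, which vanishes for $t\ge1/2$.

Fix $x$ and $t\ge1/N$, and let $m=\#\{j:\psi_j(x)>t\}$. By (A.11),
$$\sum_j\min(\psi_j,t)=mt+\sum_{j\ge m}\psi_j\ge\max(mt,\underline F_m/2).$$
Also $\min_k\{kt+F_k\}\le mt+\underline F_m$; for $m=N$ this holds because $F_0\le1\le Nt$. Integrating in $x$, we obtain
$$K(t)\le3\int_0^t\Gamma,\qquad t\ge1/N.\tag{A.12}$$

Define
$$h(t)=\frac1{5J\sqrt N}\int_{\max(t,1/N)}^\infty\frac{K(r)}{r^2}\,dr.$$
The Cauchy–Schwarz inequality gives $0\le h\le1/5$. The adjoint Hardy inequality gives $\|h\|_2^2\le4/(25N)$. By Fubini's theorem and (A.12),
$$\int_0^{1/2}h\Gamma\ge\frac J{15\sqrt N}.\tag{A.13}$$

Let the $\omega_n$ be i.i.d. on $(0,1)$. For the first process they are uniform. For the second they have density $1-h$ on $(0,1/2]$ and density $1+2\int_0^{1/2}h$ on $(1/2,1)$. The chi-square divergence of one innovation is at most $2\|h\|_2^2$. That of the samples is thus at most $e^{16/25}-1<1$, so their total variation distance is less than $1/2$. Set
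$$W_{n,m}=\int_0^\infty1\{\omega_{n-j}<\psi_j(x)\text{ for some }m\le j<N\}\,dx,\qquad Z_n=\tfrac12s_n\sqrt{W_{n,0}}.$$

Under either law, (A.11) shows that the event in this integral has probability at most $F_m(x)$. Hence, for $z\ge0$,
$$E(W_{0,m}-z)_+\le\int_z^\infty F_m=E(\zeta_m^2-z)_+ .$$
It follows that $\|W_{0,m}\|_r\le\|\zeta_m^2\|_r$ for $1\le r\le\infty$. Moreover,
$$|Z_0-Z_0^{(m)}|\le\tfrac12\Big(\sqrt{W_{0,m}}+\sqrt{W_{0,m}'}\Big),$$
where $W_{0,m}'$ is computed from the redrawn innovations. So both processes are dominated by $\zeta$.

Finally,
$$EW_{0,0}=\int_0^\infty\Big\{1-\prod_j\big(1-P(\omega_0<\psi_j(x))\big)\Big\}dx.$$
The partial derivatives of $1-\prod_j(1-p_j)$ are at least $1/2$ when $\sum p_j\le1/2$. The two values of $EW_{0,0}$ therefore differ by at least $\frac12\int_0^{1/2}h\Gamma$. By (A.13), the variances differ by at least $J/(120\sqrt N)$.

The larger of this bound and (A.10) is at least $R_N/152$. ∎

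### A.3. Proofs of Corollary 3.2 and Theorem 4.1

*Proof of Corollary 3.2(a).* Assume $EX_0=0$. The proof of (3.2) gives $E\|\bar X_N\|^2=O(1/N)$, so it suffices to treat $\tilde C$. That proof also shows that (3.2) holds for $\tilde C$. Since $G\ge q_0$, we have $\nu_4(X_0)<\infty$.

Put $A_n=E(X_n\mid\varepsilon_n,\ldots,\varepsilon_{n-M+1})$ and $D_n=X_n-A_n$. Then $\nu_4(D_0)\to0$ as $M\to\infty$. For $0<\epsilon<1$, let $Z_n=(\epsilon A_n,D_n/\epsilon)$. The difference $X_n\otimes X_n-A_n\otimes A_n$ is a combination of three blocks of $Z_n\otimes Z_n$, with coefficients at most one.

The difference $A_0-A_0^{(m)}$ is a conditional expectation of $X_0-X_0^{(m)}$. Using superscripts to indicate the process, we therefore have
$$\theta_2^Z(m)\le\epsilon\theta_2(m)+2\epsilon^{-1}\min\{\theta_2(m),\nu_2(D_0)\},$$
$$\mathcal Hq_m^Z\le\epsilon^2\mathcal Hq_m+\epsilon^{-2}\mathcal Hq_m^D,\qquad\mathcal Hq_m^D\le4\mathcal Hq_m,\qquad\|\mathcal Hq_m^D\|_2\le8\nu_4^2(D_0).$$
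The series $\mathcal HG(t)=\sum_m(\mathcal Hq_m)((m+1)t)$ converges in $L^2$. Dominated convergence and Lemma 2.2 thus give
$$\limsup_{M\to\infty}\{\Lambda_\infty^Z+J^Z(0)\}\le\epsilon^2(\Lambda_\infty+4\|G\|_2).$$

Apply (3.2) to $Z$. As $\epsilon$ is arbitrary, the centered partial sums of $X_n\otimes X_n-A_n\otimes A_n$, divided by $\sqrt N$, tend to zero in $L^2$ as $M\to\infty$, uniformly in $N$. The square integrable $M$-dependent sequence $A_n\otimes A_n$ satisfies the central limit theorem in Hilbert space. Its Gaussian limits therefore form a Cauchy sequence in the Prokhorov metric. Their limit is centered Gaussian, and it is the limit law of $\sqrt N(\tilde C-C)$. ∎

*Proof of Corollary 3.2(b).* By (3.5), there are integers $N_k$ and centered real processes $Z^k\in\mathcal P$ with the following property. With probability at least $1/4$, the sample variance of $Z^k_1,\ldots,Z^k_{N_k}$ has error at least $8^k/\sqrt{N_k}$.

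Take these processes independent, and set $X_n=\sum_{k\ge1}2^{-k}Z_n^ke_k$ with orthonormal $e_k$. Minkowski's inequality gives $X\in\mathcal P$. Considering $\langle(\hat C-C)e_k,e_k\rangle$, we see that $\sqrt{N_k}\|\hat C-C\|_{\mathcal L}\ge2^k$ with probability at least $1/4$. ∎

*Proof of Theorem 4.1(b).* Take the processes $Z^0,Z^1$ of Theorem 3.2, with variances $\sigma_0^2<\sigma_1^2\le a_0^2/2$, and let $\Delta=\sigma_1^2-\sigma_0^2$. Put
$$\mu=\frac{a_0^2}{80j},\qquad\rho^2=\min\Big(\frac1{40j},\frac g\Delta\Big),\qquad\delta=\rho^2\Delta,\qquad u=\frac{e_j+e_{j+1}}{\sqrt2}.$$
Let $C_0$ be diagonal in the basis $(e_k)$. Its first $j-1$ entries are strictly decreasing numbers in $[4\mu,5\mu]$. The next two are $\mu+g$ and $\mu$, and the rest are zero.

The operator $C_0-\rho^2\sigma_0^2\,u\otimes u$ is nonnegative, with trace at most $a_0^2/16$. Putting independent signs on its eigenvectors, we obtain centered i.i.d. vectors $\xi_n$ with this covariance and with $\|\xi_n\|\le a_0/4$. We take them independent of $Z^i$.

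The processes $\rho Z_n^iu+\xi_n$ are dominated by $\zeta$, and their samples are within total variation distance $1/2$. Their covariance operators are $C_0$ and $C_0+\delta\,u\otimes u$. Diagonalize these in the plane of $e_j,e_{j+1}$. Both satisfy the gap conditions. Their $j$th eigenvalues differ by at least $\delta/2$, and their $j$th eigenfunctions form the angle $\frac12\arctan(\delta/g)$.

The two-point argument gives the bound for $v_j$. For $\lambda_j$, use the construction with $g=\mu$, in which case $\delta=\Delta/(40j)$. ∎

### A.4. Proofs of the results of Section 5

*Proof of Corollary 5.1.* Put
$$r=p/2,\qquad\gamma=1-1/r,\qquad\Sigma_M=N^{-\gamma}\sum_{m<M}B_m^2(m+1)^{-1/r}.$$
The inequalities of Minkowski and Hardy give $\|\mathcal HG_M\|_r\le\gamma^{-1}N^\gamma\Sigma_M$. A nonnegative nonincreasing function $h$ satisfies $h(t)\le t^{-1/r}\|h\|_r$, and hence $\|h\|_{L^2(1/N,\infty)}\le N^{1/2-\gamma}\|h\|_r$. By Lemma 2.2,
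$$N^{-1/2}J(1/N)\le A_M^2+2\gamma^{-1}\Sigma_M.$$
This proves the upper bound.

For the lower bound we apply (3.5) to envelopes that obey the constraints of the class. The constant envelope $\zeta_m=A_m$ gives the first term of (5.1).

Next fix $1\le M\le N$. Put $u_m=B_m^2$ for $m<M$, and $u_M=0$. Define
$$c_j=\sum_{l=j}^{M-1}(u_l-u_{l+1})\Big(\frac N{l+1}\Big)^{1/r},$$
which vanishes for $j\ge M$. Let $I$ be uniform on $\{0,\ldots,N-1\}$. Minkowski's inequality gives $\|c_I1\{I\ge m\}\|_r\le B_m^2$, and summation by parts gives $Ec_I\ge\gamma\Sigma_M$.

Set $\zeta_m^2=\rho c_I1\{I\ge m\}$, where $\rho\le1$ is chosen so that $E\zeta_0^2=\gamma\min(\Sigma_M,A_{M-1}^2)$. This envelope obeys the constraints. Since $F_m\ge F_0-m/N$, inequality (2.2) gives
$$R_N(\zeta)\ge K(1/N)=E\zeta_0^2=\gamma\min(\Sigma_M,A_{M-1}^2).\tag{A.14}$$

Now let $M$ be the largest index in $\{1,\ldots,N\}$ with $\Sigma_M\le A_{M-1}^2$, and put $M=0$ if there is none. By (A.14), the risk is at least $c\gamma\Sigma_M$. If $M<N$, then (A.14) for $M+1$ shows that it is also at least $c\gamma A_M^2$. If $M=N$, then $A_M^2$ is bounded by the first term of (5.1). This proves the lower bound.

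For $p=4$, convergence of the series is sufficient by (3.4). Conversely, suppose that (5.1) is $O(N^{-1/2})$. Then $\sum A_m/\sqrt{m+1}<\infty$. The minimizing $M$ tends to infinity because every $A_m$ is positive. Hence $\sum B_m^2/\sqrt{m+1}<\infty$ as well. ∎

*Proof of Corollary 5.2.* Put $r=p/2$ and $\epsilon=1/(r-2)$, and suppose first that the series converges. The Cauchy–Schwarz inequality bounds $\Lambda_\infty$.

By (2.1), $q_m(u)\le4q_0(u/2)$. Let $\bar q$ be the image under $\mathcal H$ of the function on the right. Then $q_m\le\bar q$, and
$$\sum_{k\le m}q_k((k+1)t)\le(m+1)\,\bar q((m+1)t).$$
Expanding the square of $G$, we get $\|G\|_2^2\le2\sum_m\int q_m\bar q$. Now
$$q_m\bar q\le(m+1)^\epsilon q_m+\bar q^{\,2}\,1\{\bar q>(m+1)^\epsilon\}.$$
Therefore
$$\|G\|_2^2\le2\sum_m(m+1)^\epsilon A_m^2+2\int\bar q^{\,r}.$$
By Hardy's inequality, the last integral is bounded in terms of $B$ and $p$.

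Suppose now that the series diverges, and fix $M$. Put $d_m=A_m^2-A_{m+1}^2$ for $m<M-1$, and $d_{M-1}=A_{M-1}^2$. Then
$$S:=\sum_{m<M}(m+1)^{1+\epsilon}d_m\ge\sum_{m<M}(m+1)^\epsilon A_m^2\longrightarrow\infty\qquad(M\to\infty).$$
Define $\lambda$ by $\lambda^{r-1}S=B^p-A_0^p$, and let $x_m=\max\{A_0^2,\lambda(m+1)^\epsilon\}$. Let $I$ equal $m\in\{0,\ldots,M-1\}$ with probability $d_m/x_m$, and equal $-1$ otherwise. Set $\zeta_m^2=x_I$ on $\{I\ge m\}$, and $\zeta_m=0$ elsewhere.

Then $E\zeta_m^2\le A_m^2$ and $E\zeta_0^p\le A_0^p+\lambda^{r-1}S=B^p$, so the constraints hold. Here $q_m(u)$ is nonincreasing in both $m$ and $u$. Consequently,
$$\|G\|_2^2\ge\sum_m(m+1)\int q_m^2((m+1)t)\,dt=\sum_mE\zeta_m^4=\sum_{m<M}(m+1)x_md_m\ge\lambda S .$$
Since $r>2$, the product $\lambda S$ tends to infinity with $M$. By (2.4) and (3.5), the class does not admit the root-$N$ rate. ∎

*Proof of Proposition 5.1.* Assume $EX_0=0$, and let $P_0=E(\cdot\mid\mathcal F_0)-E(\cdot\mid\mathcal F_{-1})$. As in Wu [21], the decomposition into orthogonal martingale differences gives
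$$\sqrt N\,\nu_2(\tilde C-C)\le\sum_m\nu_2\big(P_0(X_m\otimes X_m)\big),\qquad\sqrt N\,\nu_2(\bar X_N)\le\sum_m\delta_2(m).$$
Furthermore, $P_0(X_m\otimes X_m)=E(X_m\otimes X_m-X_m^\circ\otimes X_m^\circ\mid\mathcal F_0)$.

Define $X''$ like $X_m^{(m)}$, using a third independent copy of the innovations. Then
$$\|X_m\otimes X_m-X_m^\circ\otimes X_m^\circ\|_{\mathcal S}\le\|X_m-X_m^\circ\|\big(2\|X''\|+\|X_m-X''\|+\|X_m^\circ-X''\|\big).$$
Since $X''$ is independent of $\mathcal F_0$, the conditional Cauchy–Schwarz inequality yields
$$\nu_2\big(P_0(X_m\otimes X_m)\big)\le2\nu_2(X_0)\delta_2(m)+2\theta_4(m)\delta_4(m).$$
The first inequality in (A.2) completes the proof. ∎
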